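\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{From Big Crunch to Big Bang without Particle Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Certain five-dimensional big crunch cosmologies are dual to $SU(N)$ super-Yang-Mills theory on $\mathbb{R}\times S^3$ with a potential that is unbounded below. Earlier studies of this theory concluded that particle creation prevents a bounce. We show that the creation can be cancelled exactly. Choose a threshold for the rolling Higgs field, as large as desired, and a delay longer than the light-crossing time $\pi R_{AdS}$ of the sphere. The effective Lagrangian then has a smooth, local completion beyond the threshold, with a potential bounded below, in which the field returns after that delay and every linearized fluctuation returns to its vacuum. The running of the coupling is included. The completion is obtained from inverse scattering and a fixed point theorem, and it depends on the discrete spectrum of $S^3$. The bound on the delay is optimal if all adiabatic vacua are to be covered. In the interacting scalar theory with a mode cutoff, the probability of creating even one particle is $O(1/N)$. We comment on the bulk interpretation.
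\end{abstract}

\maketitle

A quantum theory of gravity should decide whether the big bang can be preceded by a contracting phase. A rule for carrying the background through the singularity is only part of an answer. Quantum fluctuations are strongly amplified during the contraction, and their energy may prevent any recognizable universe from emerging on the other side.

The AdS/CFT correspondence~\cite{Maldacena} turns this into a problem in field theory, since some crunching cosmologies are dual to a scalar field rolling to infinity in finite time~\cite{HH}. Turok, Craps and Hertog~\cite{TCH} reflected the homogeneous mode of this field from infinity. They estimated the energy density in created particles to be $N^5/(W^8R_{AdS}^4)$, where $W$ measures the width of the wavepacket. They argued for a bounce when $|\ln MR_{AdS}|\gg N^3/W^8$, with $M$ the scale set by the running coupling, except with probability $\sim|\ln MR_{AdS}|^{-1/4}$. The final version of their longer paper~\cite{CHT} reached the opposite conclusion: the running generally creates so many particles that a bounce is improbable. Battarra and Hertog~\cite{BH} replaced the boundary condition by a steep local wall. They found numerically that the energy in fluctuations diverges as the wall is moved outward.

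In this Letter we show that the same theory has local completions which create no particles at all, to the order at which Refs.~\cite{TCH,CHT} work. The Lagrangian is unchanged up to an arbitrarily large field value, and no condition is placed on $M$ or $W$. The new ingredient is time. The reflections studied before are instantaneous or nearly so, whereas we let the field stay beyond the threshold while light crosses the sphere. During this interval a homogeneous background can be made to time-reverse every mode at once, and the roll back uphill then undoes the amplification of the roll down.

Backgrounds that leave a field unexcited have been studied in other settings. Vachaspati~\cite{Vach} argued that a homogeneous one can generally do so only for a discrete set of momenta. Reflectionless potentials are special exceptions~\cite{LM}, and particles created in a two-dimensional conformal cavity can be reabsorbed by reversing the motion of the mirror~\cite{DG}. On $S^3$ a discrete set of momenta is all one needs. However, the set is infinite, the squeezing to be undone is arbitrarily large, and the time-dependent mass must be generated by the rolling field itself. We solve this problem below.

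We set $R_{AdS}=1$. The boundary theory is ${\cal N}=4$ super-Yang-Mills theory with a double trace deformation~\cite{Witten} built from ${\cal O}=N^{-1}{\rm Tr}[\Phi_1^2-\frac15\sum_{i=2}^6\Phi_i^2]$. The field $\Phi_1$ rolls along a generic direction in the Cartan subalgebra, with canonical amplitude $\phi=Nu$. As the definition of the model we adopt the effective theory of Ref.~\cite{TCH}, in which the heavy fields have been integrated out. The other light scalars are the remaining $N-2$ Cartan components of $\Phi_1$, which we call $\Xi_1$, and the $5(N-1)$ Cartan components of $\Phi_2,\dots,\Phi_6$, which we call $\Xi_2$. With $\rho_s=|\Xi_s|^2/N^2$ and $o=u^2+\rho_1-\rho_2/5$, the potential is, up to a numerical factor in the last term,
\begin{eqnarray}
V/N^2&=&\tfrac12(u^2+\rho_1+\rho_2)-o^2/\ln(o/M^2)\nonumber\\
&\equiv& V_0(u)+\tfrac12\sum_s m_s^2(u)\rho_s+O(\rho^2).
\label{pot}
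\end{eqnarray}
The massless gauge fields have Lagrangian $-\frac14Z(u)F^2$, with $Z>0$. We release the field from rest at a point $u_i$ beyond the barrier, so that $\ddot u=-V_0'$ drives it to infinity. Nothing else about $V_0$, $m_s^2$ and $Z$ will be used except their smoothness. In particular, we make no expansion in the inverse logarithm.

To quadratic order, every fluctuation obeys an equation of the form
\be
\ddot f_n+\big(k_n^2-Q(t)\big)f_n=0,
\label{mode}
\ee
where $n$ labels the harmonics on $S^3$. For the three kinds of field,
\be
\begin{array}{lll}
\delta\phi: & k_n=\sqrt{n^2-1},\ n\ge2, & Q=-V_0'',\\[2pt]
\Xi_s: & k_n=n,\ n\ge1, & Q=1-m_s^2,\\[2pt]
\sqrt Z A_\mu: & k_n=n,\ n\ge2, & Q=\partial_t^2\sqrt Z/\sqrt Z .
\end{array}
\label{species}
\ee
An $SO(4)$-invariant pure Gaussian state is specified by complex solutions with $i(f_n^*\dot f_n-f_n\dot f_n^*)=1$, each defined up to a phase. Time reversal sends $f_n(t)$ to $f_n(-t)^*$. We call the state an adiabatic vacuum if $f_n$ agrees with the positive frequency WKB solution to all orders in $1/n$. This leaves any finite set of modes arbitrary, and it is preserved by evolution with a smooth $Q$~\cite{adiabatic}. Since $Q$ is even about the moment of release, so is the WKB frequency to all orders. We may therefore take $\dot f_n/f_n$ to be imaginary at that moment, and we call such a vacuum time-symmetric.

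Our main result is the following. {\it Fix $u_i$, an adiabatic vacuum, a threshold $u_0>u_i$ and a delay $T>\pi$. The functions $V_0$, $m_s^2$ and $Z$ can be altered for $u>u_0$, remaining smooth, with $V_0$ bounded below and $Z>0$, so that $u$ spends a time $T$ above $u_0$ and comes back to rest at $u_i$ with every mode in the time reverse of its initial state.} For a time-symmetric vacuum the final state is then the initial state, and no particles have been created.

The core of the argument is a scattering problem. Wherever $Q$ vanishes we may write $f_n=A_ne^{-ik_nt}+B_ne^{ik_nt}$ and label the state by $\zeta_n=B_n/A_n$, with $|\zeta_n|<1$. In an adiabatic vacuum $\zeta_n$ falls faster than any power of $n$, and time reversal sends $\zeta_n$ to $\zeta_n^*$. We shall construct a ``mirror'' with the following properties. {\it For any such sequence $\zeta_n$ and any $L>\pi$, there is a smooth, even $Q$, supported in $|t|<L/2$, which takes $\zeta_n$ to $\zeta_n^*$ for every $n$. The solution of $\ddot\psi=Q\psi$ with $\psi=1$ for $t<-L/2$ can be arranged to be either (a) even and positive, or (b) odd with a single, simple zero.} Option (b) is needed because the velocity $\dot u$ obeys the zero-frequency equation for $\delta\phi$ and must change sign exactly once.

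A compactly supported $Q$ takes $e^{-ikt}$ to $\alpha e^{-ikt}+\beta e^{ikt}$, with $|\alpha|^2=1+|\beta|^2$. It therefore takes $\zeta$ to $(\beta+\alpha^*\zeta)/(\alpha+\beta^*\zeta)$. We look for $\beta(k)=ib(k)$ with $b$ real and odd. The image of $\zeta$ is then $\zeta^*$ precisely when $b\,(1+|\zeta|^2)=2\,{\rm Im}(\alpha\zeta^*)$. Writing $\alpha(k_n)=e^{i\theta_n}\sqrt{1+b(k_n)^2}$, this condition becomes
\be
b(k_n)=b_n(\theta_n)\equiv\frac{s_n}{\sqrt{1-s_n^2}},\quad
s_n=\frac{2\,{\rm Im}(e^{i\theta_n}\zeta_n^*)}{1+|\zeta_n|^2}.
\label{cond}
\ee
Whatever the phases may be,
\be
|b_n(\theta_n)|\le\frac{2|\zeta_n|}{1-|\zeta_n|^2},
\label{bound}
\ee
which falls faster than any power of $n$. The difficulty is that each $\theta_n$ depends on the whole function $b(k)$.

We treat $b$, rather than $Q$, as the unknown, an idea borrowed from pulse design in magnetic resonance and fiber optics~\cite{pulse}. Consider the Zakharov-Shabat system
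\be
\dot A=v^*e^{2ikt}B,\qquad \dot B=v\,e^{-2ikt}A,
\label{ZS}
\ee
with $(A,B)$ tending to $(1,0)$ in the past and to $(\alpha,\beta)$ in the future. We need three known facts~\cite{FT,KM}. First, $v(t)\mapsto\beta(k)$ is a bijection of the Schwartz space of smooth, rapidly decreasing functions onto itself. Second, $v$ is supported in a given interval if and only if $\beta=\int h(t)e^{-2ikt}dt$ with $h$ supported in the same interval. We then say that $\beta$ is band-limited to that interval. Third, $\alpha$ is analytic in the upper half plane, has no zeros there or on the real axis, and tends to one at infinity. Its phase is therefore
\be
\arg\alpha(k)=-\frac1{2\pi}\,{\rm P}\!\!\int\frac{\ln(1+|\beta(k')|^2)}{k'-k}\,dk'.
\label{phase}
\ee

Replacing $v$ by $v^*$ sends $\beta(k)$ to $\beta(-k)^*$, and replacing $v(t)$ by $-v(-t)$ sends it to $-\beta(-k)$. Both operations fix $\beta=ib$, so the corresponding $v$ is real and odd. Differentiating twice shows that $f=Ae^{-ikt}+Be^{ikt}$ solves (\ref{mode}) with
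\be
Q=\dot v+v^2,\qquad \psi=\exp\int_{-\infty}^t v\,dt' .
\label{miura}
\ee
Thus every real, odd Schwartz function $b$, band-limited to a closed interval inside $|t|<L/2$, comes from a smooth, even $Q$ of type (a) supported there.

Next we interpolate, and it is here that $L>\pi$ enters. Put $k_{-n}=-k_n$. In all cases of (\ref{species}) the numbers $2k_j$ are separated by at least $2$. Ingham's inequality~\cite{Ingham} states that on any interval $I$ of length greater than $\pi$,
\be
\int_I\Big|\sum_j c_je^{2ik_jt}\Big|^2dt\ \ge\ C_I\sum_j|c_j|^2,\qquad C_I>0.
\ee
(It plays a similar role in local control problems for wave equations~\cite{Beauchard}.) Take $I$ centered on the origin and shorter than $L$. The inequality provides functions $g_j$, uniformly bounded in $L^2(I)$, whose transforms $\hat g_j(k)=\int g_je^{-2ikt}dt$ obey $\hat g_j(k_l)=\delta_{jl}$. Choose a smooth bump $\eta(t)$ with $\hat\eta(0)=1$, so narrow that $I+{\rm supp}\,\eta$ lies inside $|t|<L/2$. For real $k$, define
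\be
E_n(k)=\hat g_n(k)\,\hat\eta(k-k_n),\quad e_n(k)={\rm Re}[E_n(k)-E_n(-k)].
\ee
The $e_n$ are real, odd and band-limited to a common closed interval inside $|t|<L/2$. They satisfy $e_n(k_m)=\delta_{nm}$ for positive $n$ and $m$. Every derivative of $\hat g_n$ is bounded uniformly in $n$. Hence $e_n$ and each of its derivatives is bounded by $C_p(1+||k|-k_n|)^{-p}$ for every $p$, with $C_p$ independent of $n$.

We can now solve (\ref{cond}). For an arbitrary real sequence $\theta=(\theta_n)$, set
\be
b_\theta(k)=\sum_n b_n(\theta_n)\,e_n(k).
\label{btheta}
\ee
By (\ref{bound}), the functions $b_\theta$ form a bounded set in Schwartz space. By dominated convergence, they vary continuously when $\theta$ varies in the topology of termwise convergence. Let $\Theta_n(\theta)$ be the value of (\ref{phase}) at $k=k_n$ for $\beta=ib_\theta$. With $w=\ln(1+b_\theta^2)$, splitting the integral at $|k'-k|=1$ gives
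\be
2\pi|\Theta_n(\theta)|\le 2\sup|w'|+\int w\,dk .
\ee
So $\Theta_n$ is continuous, and it is bounded by a constant $C$ independent of $n$ and $\theta$. The map $\Theta$ takes the compact convex set $[-C,C]^\infty$ continuously into itself. By the Schauder-Tychonoff theorem~\cite{Tychonoff} it has a fixed point, and there (\ref{cond}) holds for all $n$. This gives the mirror of type (a). No smallness of $\zeta_n$ was required, which is why the delay will not grow with the threshold.

For type (b) we add one bound state by a Darboux transformation~\cite{Darboux}, arranged so as to preserve the support. Let $m$ be the lowest mode number and put $e_\star=(k^2-k_m^2)e_m$. This function is real, odd and band-limited, and it vanishes at every $k_n$. It is entire and not identically zero, so we can choose $\kappa>0$ with $e_\star(i\kappa)\ne0$. Add to (\ref{btheta}) the multiple of $e_\star$ which makes
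\be
b_\theta(i\kappa)=-i.
\label{node}
\ee
The multiple is real, because real odd functions are imaginary on the imaginary axis. It is bounded and continuous in $\theta$, because $e_n(i\kappa)$ is bounded in $n$.

Let $v$, $Q_0$, $\psi_0$ and $\alpha_0$ be the quantities associated through (\ref{ZS}) and (\ref{miura}) with $\beta_0=-ib_\theta$. The identity $\alpha_0(k)\alpha_0(-k)=1+b_\theta(k)^2$ holds for real $k$, and both sides are entire. Since $\alpha_0(i\kappa)\ne0$, Eq.~(\ref{node}) gives $\alpha_0(-i\kappa)=0$. It also gives $\beta_0(-i\kappa)=1$. Hence the solution $g$ at $k=-i\kappa$ equals $e^{\kappa|t|}$ on both sides of the support of $v$, and is even. If it had a zero it would have two, and $-\kappa^2$ would be a Dirichlet eigenvalue of the non-negative operator $-\partial_t^2+Q_0=(\partial_t-v)^\dagger(\partial_t-v)$. So $g>0$, and
\be
Q=Q_0-2\,\partial_t^2\ln g
\ee
is smooth, even and supported in $|t|<L/2$. Its mode functions are $\dot f-(\dot g/g)f$, where $f$ solves (\ref{mode}) with $Q_0$. Evaluating these on the two sides, where $\dot g/g=\mp\kappa$, we find
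\be
\alpha=\alpha_0\,\frac{k-i\kappa}{k+i\kappa},\qquad \beta=-\beta_0=ib_\theta .
\ee
The phase $\Theta_n$ merely acquires the bounded term $-2\arctan(\kappa/k_n)$, and the fixed point argument applies as before. The new zero-frequency solution is $\psi=[\dot\psi_0-(\dot g/g)\psi_0]/\kappa$. It is odd, equals one on the left, and obeys $\partial_t(g\psi)=-\kappa g\psi_0<0$. It therefore has exactly one zero, which is simple. This gives the mirror of type (b).

It remains to turn the mirrors into a Lagrangian. Let $u$ reach $u_0$ at $t=-T/2$, and choose $L$ with $\pi<L<T$. On $-T/2<t<-L/2$, continue $\dot u$ and $Z$ smoothly through positive values to constants, and continue $m_s^2$ smoothly to one. Since $\ddot u=-V_0'$ implies $-V_0''=\dddot u/\dot u$, every $Q$ in (\ref{species}) now vanishes near $t=-L/2$. There each species has a rapidly decreasing sequence $\zeta_n$, and we insert the mirror belonging to that sequence. For $\delta\phi$ we use type (b) and take $\dot u\propto\psi$. For $\Xi_s$ we use type (a) and take $m_s^2=1-Q$. For the gauge fields we use type (a) and take $Z\propto\psi^2$. Finally, we extend $u$, $m_s^2$ and $Z$ to $t>L/2$ as even functions of time.

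The field $u$ increases monotonically to a maximum $u_1$ at $t=0$, where $\ddot u<0$. Every smooth even function of $t$ is a smooth function of $t^2$~\cite{Whitney}, and hence of $u$, up to and including $u_1$. Thus $m_s^2$, $Z$ and
\be
V_0(u)=V_0(u_i)-\tfrac12\dot u^2
\ee
are smooth functions of $u$ which join the original ones at $u_0$. We continue them smoothly past $u_1$, with $V_0$ increasing and $Z$ positive. By construction $u(t)$ solves the equation of motion, and (\ref{species}) reproduces the chosen functions $Q$. Now $f_n(t)$ and $f_n(-t)^*$ solve the same equation and agree up to a phase at $t>L/2$. They therefore agree up to that phase at all times, which proves the main result.

For a time-symmetric vacuum, the data $(f_n,\dot f_n)$ return to themselves up to a phase. One cycle thus acts on each mode as
\be
\exp(-i\vartheta_n a^\dagger a),
\label{cycle}
\ee
with $a$ the annihilation operator of that vacuum. All occupation numbers are conserved, for any state of the fluctuations and any number of cycles. If we send $u_0$ to infinity at fixed $T$, the phases $e^{-i\vartheta_n}$ converge along a subsequence, by a diagonal argument. The limit is a unitary rule for the fluctuations of the unmodified theory. The field reaches infinity and re-emerges a time $T$ later, and no particles are created.

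We now include interactions and backreaction, following the method of Hepp~\cite{Hepp}. For this purpose we keep the scalars and impose a cutoff $n\le\Lambda$. Away from the trajectory, let $V/N^2$ be any smooth, $N$-independent function of $u$ and $\rho_s$ which is bounded below and has polynomially bounded derivatives. The Hamiltonian $H$ is then essentially self-adjoint, with no boundary condition at infinity. Write $\phi=Nu(t)+\delta\phi$. Start the homogeneous part of $\delta\phi$ in an $N$-independent Gaussian state, and all other modes in the time-symmetric vacuum. Beyond quadratic order, $V$ contains
\be
\frac{\delta\phi}{2N}\sum_s (m_s^2)'\,|\Xi_s|^2+\frac1{N^2}\sum_{s,s'}c_{ss'}(u)\,|\Xi_s|^2|\Xi_{s'}|^2,
\label{int}
\ee
together with Taylor remainders of order $\delta\phi^3/N$, $\delta\phi^2|\Xi|^2/N^2$, $\delta\phi|\Xi|^4/N^3$ and $|\Xi|^6/N^4$.

In the Gaussian state, $|\Xi_s|^2$ is a sum of $O(N)$ independent, identically distributed terms. Its mean is $O(N)$ and independent of position, and its deviation from the mean is $O(N^{1/2})$ in every $L^p$ norm. Replacing $|\Xi_s|^2$ by its mean turns (\ref{int}) into a uniform $O(1)$ force on $\delta\phi$ and a c-number. Add these to the expansion of $H$ through quadratic order, to obtain a Hamiltonian $H_G$ with Gaussian solution $\Psi_G$. The force acts only on the homogeneous part of $\delta\phi$, so all other modes still obey (\ref{cycle}). The error in the replacement has norm $O(N^{-1/2})$ on $\Psi_G$, and the remainders have norm $O(N^{-1})$. After one cycle, the exact state therefore satisfies
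\be
\|\Psi-\Psi_G\|\le\int\|(H-H_G)\Psi_G\|\,dt\le C'N^{-1/2},
\label{duhamel}
\ee
where $C'$ depends on the completion and on $\Lambda$ but not on $N$. The probability of finding any particle is at most $C'^2/N$. In $\Psi_G$, the homogeneous field returns to $Nu_i$ with a displacement and a spread of order one. By comparison, a single nonzero Bogoliubov coefficient for $\Xi_s$ would create $O(N)$ particles at quadratic order.

The constant $\pi$ in our main result cannot be lowered. Suppose $T<\pi$, and choose $\delta>0$ with $T+2\delta<\pi$. For the field $\Xi_2$, let $Q_\star$ be a smooth function on $[-T/2-\delta,-T/2]$ which vanishes near the left end and has the Taylor series of the original $Q$ at the right end. Start at the left end with $\zeta_1$ non-real and all other $\zeta_n$ zero, and evolve with $Q_\star$. The state reached at $t=-T/2$ defines an adiabatic vacuum of the original theory.

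Suppose that some completion with delay $T$ reversed this vacuum. Its $Q$ on $|t|\le T/2$, flanked by $Q_\star$ and the reflection of $Q_\star$, would take every $\zeta_n$ to $\zeta_n^*$. For this potential $k\beta(k)$ is entire, of exponential type at most $T+2\delta<\pi$, and it vanishes at $k=2,3,\dots$. By Carlson's theorem~\cite{Boas}, $\beta\equiv0$. Then $\alpha(k)\alpha(-k)=1$, so $\alpha$ is a zero-free entire function of exponential type. Since it tends to one along the real axis, $\alpha\equiv1$. But then $\zeta_1$ is unchanged, a contradiction. This argument does not exclude shorter delays for particular vacua.

The finite size of the sphere is also essential. Switch $Q$ off smoothly before and after a cycle, and use the trace formula~\cite{GHS}
\be
Q(t)=\lambda_0+\int_{\lambda_0}^\infty\big(1-2\xi(t,\lambda)\big)d\lambda .
\ee
Here $\lambda_0\le0$ is the bottom of the spectrum of $-\partial_t^2+Q$, $0\le\xi\le1$, and $|1-2\xi|\le|\beta/\alpha|$ at $\lambda=k^2>0$. It follows that $\max Q\le2\int_0^\infty|\beta/\alpha|\,k\,dk$. Since $|\beta/\alpha|<1$, momenta with $k^2<\frac12\max Q$ supply at most half of this. For $\delta\phi$, $\max Q$ grows without bound with $u_0$. Hence if the momenta were continuous, no smooth completion of this kind could avoid creating particles of ever higher momentum. Our mirrors place all of this unavoidable mode mixing between the frequencies allowed on $S^3$.

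Several limitations should be kept in mind. The completion is tuned to the initial energy and vacuum, and the fixed point theorem gives its existence but not a formula. Like the wall of Ref.~\cite{BH}, it is a non-renormalizable effective theory. We have not shown that $C'$ is uniform in $\Lambda$ or $u_0$, so (\ref{duhamel}) takes $N$ to infinity first. It says nothing about $u_0\to\infty$ at fixed $N$, where the roll becomes nonlinear before the threshold is reached~\cite{BH}. The results of Refs.~\cite{CHT,BH} for rapid reflections therefore stand. What we have shown is that neither the running coupling nor locality forces particle creation in the quadratic theory, however far the field has rolled.

In the bulk, changing the potential at large ${\cal O}$ amounts to changing the boundary conditions. The change begins only when $u$ reaches $u_0$, which can be arbitrarily close to the time at which the crunch meets the boundary. The collapse in the interior is thus unaffected, and the boundary state a time $T$ later is the time reverse of the collapsing one. It is natural to interpret that state as a big bang, although the bulk is stringy at the weak 't~Hooft coupling where the effective theory applies. The minimal delay $\pi R_{AdS}$ is the time light takes to cross AdS. The nearly scale-invariant fluctuations found in Ref.~\cite{TCH} reappear after the bounce with the same amplitude, and are then undone as the field climbs the hill. A more realistic cosmology would need a slightly imperfect mirror, which retains some of them. It would also need a dynamical reason for the tuning, and we leave both questions open.

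\end{document}
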